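\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\olam}{\overline{\lambda}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Budget Pacing under Self-Play:\\ No Regret in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider repeated second-price auctions in which all budget-constrained bidders run a pacing algorithm at once. Gaitonde, Li, Light, Lucier and Slivkins asked whether every bidder can then have vanishing regret. Yang, Kumar and Kroer recently showed that this is PPAD-hard in the worst case. We prove that the obstruction disappears in large markets. Suppose that values are independent given the type of the impression, and that each bidder enters a small fraction of the auctions of each type. Then, under the standard gradient-based pacing algorithm, every bidder's regret per auction entered vanishes as the market and the horizon grow. So does her gain from switching to any other strategy. The value distributions are arbitrary; in particular, the strong monotonicity assumption of Balseiro and Gur is not needed. The proof rests on a new inequality: in a large market, expected spend is a monotone operator of the \emph{logarithms} of the bid multipliers, up to a vanishing error. It also follows that the fluid mean-field equilibrium of Balseiro, Besbes and Weintraub is unique for any number of advertiser types. When values have regular densities, we obtain $O(\sqrt T)$ regret in every sufficiently large finite market, and convergence even for generalized second-price auctions. Finally, for markets of any size with arbitrary correlation, a simple variant of pacing gives every bidder $4/5$ of her hindsight-optimal utility, along with half of the optimal liquid welfare.
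\end{abstract}

\section{Introduction}

Most advertisers on Internet platforms hand their budgets to automated bidding agents. The usual agent performs \emph{budget pacing}. It scales the advertiser's values by a common factor, lowers the factor when spending runs ahead of schedule, and raises it when spending falls behind. In second-price auctions with stationary competition, this rule has vanishing regret against the best use of the budget in hindsight \cite{BG,BLM}.

However, the competition consists of other pacing agents, and they have no reason to be stationary. Without budgets this would not matter, since regret can be minimized against any opponent. With budgets, an adversarial opponent forces linear regret \cite{BG,ISSS}. Any guarantee under \emph{self-play}, when all agents run the algorithm, must therefore come from the structure of the market.

Balseiro and Gur \cite{BG} obtained such guarantees by assuming that the map from multipliers to expected spends is strongly monotone. Gaitonde et al.\ \cite{GLLLS} showed that an aggregate guarantee, half of the optimal liquid welfare, needs no such assumption. They singled out vanishing regret under self-play as the main open goal for individual guarantees, and they observed it in simulations on data from Bing. Yet Yang, Kumar and Kroer \cite{YKK} proved that no efficient pacing dynamics achieves this goal in every market, unless PPAD has efficient randomized algorithms.

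Hard instances of pacing are circuits in which particular bidders reliably set the prices of particular others \cite{CKK}. The standard model of an ad exchange \cite{BBW} looks different: there are many advertisers, and each auction draws a few of them at random. \emph{In such a market, does pacing serve every advertiser well when all of them use it?}

\subsection{Our Contributions}

We answer this question affirmatively, for the unmodified algorithm of \cite{BG,GLLLS}. Values may be correlated through the type of the impression, and are independent given the type. Market size is measured by $q$, the largest probability that a given agent takes part in an auction of a given type.

\xhdr{First Result: Regret and Incentives in Large Markets.}
Every agent's regret per auction entered is $O(q^{1/3})$ plus a term that vanishes with the horizon $T$ (Theorem~\ref{thm:main}). The benchmark is the best budget-feasible set of impressions in hindsight. The same bound holds for the gain from deviating to any other strategy, including one that manipulates how the other agents learn. For example, if $n$ agents have independent values and each enters a $\Theta(1/n)$ fraction of the auctions, the bound is $O(n^{-1/3}+(n/T)^{1/6})$. The agents may have different budgets and different value distributions, with atoms and with disjoint supports.

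\xhdr{A Hidden Monotonicity.}
Earlier analyses assume a stability property of the spend map. We prove one, by measuring multipliers on a logarithmic scale. On that scale the spend map of every market is monotone up to an error $O(q)$, with a margin that controls the change in the distribution of prices (Theorem~\ref{thm:mono}). On the original scale this is false. As a byproduct, the mean-field model of \cite{BBW} has at most one equilibrium, for any number of advertiser types (Theorem~\ref{thm:unique}).

\xhdr{Second Result: Vanishing Regret in Finite Markets.}
The term $q^{1/3}$ does not shrink with $T$. We remove it when values have regular densities and $q$ is below a constant (Theorem~\ref{thm:smooth}). The pacing equilibrium is then unique, the multipliers converge to it on average, and all agents have $O(\sqrt T)$ regret. For generalized second-price (GSP) auctions, the same convergence holds, and all agents have $O(T^{3/4})$ regret against the perfect pacing benchmark of \cite{GLLLS}.

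\xhdr{Third Result: Arbitrary Markets.}
With few agents or arbitrary correlation, some loss is to be expected \cite{YKK}. Suppose each agent paces as if she paid the geometric mean of her bid and the price. We show that every agent then obtains $4/5$ of her hindsight optimum and that liquid welfare is half of optimal, up to additive terms sublinear in $T$ (Theorem~\ref{thm:general}). To our knowledge, the best previous ratio for efficient dynamics in general markets was the adversarial one \cite{BG}. That ratio is the per-round budget divided by the largest value, and it can be arbitrarily small.

\xhdr{Map of the paper.}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:large}, \ref{sec:smooth} and~\ref{sec:general} prove the three results in order. Two routine lemmas are proved in the appendix.

\subsection{Related Work}

\xhdr{Pacing in ad auctions.}
Borgs et al.\ \cite{Borgs} proved that a pacing heuristic converges in first-price auctions, and gave numerical evidence for second-price auctions. Second-price pacing equilibria exist but need not be unique \cite{CKSS}, and even approximate ones are PPAD-hard to find \cite{CKK,CL,Liu}. Balseiro, Besbes and Weintraub \cite{BBW} introduced the fluid mean-field equilibrium. They proved uniqueness under a P-matrix condition, which they verified in cases with at most two advertiser types.

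The closest results to ours are \cite{BG} and \cite{AK}. Balseiro and Gur \cite{BG} prove convergence under self-play, and an approximate Nash equilibrium in large markets, assuming strong monotonicity. Afiouni and Kroer \cite{AK} prove uniqueness and convergence when the Jacobian of spend in log multipliers is diagonally dominant. They verify this for logit values when many comparable rivals compete for each type of item. Theorem~\ref{thm:main} assumes neither condition, and it allows each auction to have only a few participants. We use two ideas that appear in \cite{AK}. One is the split of a change in spend into a displacement effect and a price effect. The other, in Section~\ref{sec:general}, is that price effects are harmless when they account for at most half of an agent's spend. Our new observation is that in a large market the price effects, however large, add up to a nearly positive semidefinite form.

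Liquid welfare guarantees without convergence appear in \cite{GLLLS,FT,LPSZ}. Fikioris et al.\ \cite{FKKMT} obtain individual guarantees under self-play when agents value all wins equally. Cycling of bidding dynamics is documented in \cite{PPSSZ,YKK}.

\xhdr{Learning theory.}
Monotonicity is a classical route to uniqueness and stability, in concave games \cite{Rosen} and in mean-field games \cite{LL}. Our comparison of two runs of the dynamics is modeled on the usual comparison of two equilibria in that literature. We bound the hindsight optimum by weak duality, as in \cite{BG,BLM}.

\section{Our Model and Preliminaries}\label{sec:model}

\xhdr{Auctions and Budgets.}
There are $n\ge2$ agents and $T\ge2$ rounds. The value profiles $(v_{1,t},\dots,v_{n,t})\in[0,1]^n$ are i.i.d.\ over rounds. Agent $k$ has budget $B_k=\rho_kT$ with $\rho_k\in(0,1]$. Each round is a second-price auction with reserve $r\in[0,1)$. The highest bid wins if it exceeds $r$, and ties go to the lowest index. Agent $k$ faces the price
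\[ d_{k,t}=\max\Big\{r,\ \max_{j\ne k}b_{j,t}\Big\}. \]
Her allocation is $x_{k,t}\in\{0,1\}$, her payment is $z_{k,t}=x_{k,t}d_{k,t}$, and her utility is $U_k=\sum_t(x_{k,t}v_{k,t}-z_{k,t})$.

\xhdr{Regret.}
The \emph{hindsight optimum} of agent $k$ is
\[ \OPT_k=\max\Big\{\sum_t y_t(v_{k,t}-d_{k,t}):\ y\in[0,1]^T,\ \sum_t y_td_{k,t}\le B_k\Big\}, \]
and her \emph{regret} is $\E[\OPT_k-U_k]$. This benchmark dominates the best fixed multiplier in hindsight. By weak duality, for every $m\ge0$,
\begin{equation}\label{eq:dual}
\OPT_k\le mB_k+\sum_t\big(v_{k,t}-(1+m)d_{k,t}\big)^+ .
\end{equation}

\xhdr{Pacing Algorithm.}
\emph{Gradient-based pacing} \cite{BG,GLLLS} starts from $\mu_{k,1}=0$ and sets
\[ b_{k,t}=\min\Big\{\frac{v_{k,t}}{1+\mu_{k,t}},\,B_{k,t}\Big\},\qquad
\mu_{k,t+1}=P_{[0,\omu]}\big(\mu_{k,t}-\eps_k(\rho_k-z_{k,t})\big). \]
Here $B_{k,t}$ is the remaining budget and $P$ denotes projection. Whenever the bid equals $v_{k,t}/(1+\mu_{k,t})$, the utility in that round is
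\begin{equation}\label{eq:util}
x_{k,t}v_{k,t}-z_{k,t}=\big(v_{k,t}-(1+\mu_{k,t})d_{k,t}\big)^+ +\mu_{k,t}z_{k,t}.
\end{equation}
For a profile $\mu$, let $Z_k(\mu)$ be the expected payment of $k$ in one round when each $j$ bids $v_j/(1+\mu_j)$. Given two profiles $\mu,\tilde\mu\in[0,\omu]^n$, we write
\begin{equation}\label{eq:xi}
\xi_k=\ln(1+\mu_k)-\ln(1+\tilde\mu_k),\qquad\text{so that}\quad |\xi_k|\le L:=\ln(1+\omu).
\end{equation}
Moving from $\mu$ to $\tilde\mu$ multiplies the bids of agent $k$ by $e^{\xi_k}$.

\xhdr{Market Size.}
Each impression has an i.i.d.\ \emph{type} $\theta$, such as a keyword or a user profile, which the agents need not observe. The values are independent given $\theta$. Agent $k$ \emph{participates} if $v_k>0$. Define
\[ q_k(\theta)=\Pr[v_k>0\mid\theta],\qquad q_k=\E[q_k(\theta)],\qquad
q=\sup_{k,\theta}q_k(\theta),\qquad \sigma_k=\sup_\theta \frac{q_k(\theta)}{q_k}. \]
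The market is large when $q$ is small. The factor $\sigma_k\ge1$ measures how narrowly $k$ targets; it equals $1$ if participation does not depend on the type. An auction has $\Lambda=\sum_kq_k$ participants on average. Agent $k$ enters $T_k=q_kT$ auctions on average, and we put $N=\min_kT_k$.

Every value distribution has this form, since $\theta$ may be the whole value profile, but then $q=1$. It is essential that $q$ is defined conditionally on the type. Indeed, take many disjoint copies of an arbitrary market and activate a random one in each round. Every $q_k$ is then small, although each copy is as difficult as the original.

Our results on gradient-based pacing use the following parameters.

\begin{assumption}\label{as:par}
We have $\omu\ge4$ and $N\ge\ln^2(nT)$. For each agent, $B_k\ge4T_k/\omu$ and $\eps_k=1/\sqrt{T_k}$.
\end{assumption}

Thus $\omu$ can be a constant whenever budgets per auction entered are bounded below. The step size scales as in the simulations of \cite{GLLLS}.

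\section{Individual Guarantee: No Regret in Large Markets}\label{sec:large}

A \emph{strategy} for agent $k$ chooses her bid, possibly at random, from the full history and from the current type and values of all agents. She must bid $0$ when she does not participate. Let $\OPT_k^\pi$ be her hindsight optimum in the run where she uses strategy $\pi$ and all others use gradient-based pacing. The others react to $\pi$, so the prices in this run depend on $\pi$.

\begin{theorem}\label{thm:main}
Fix any value distribution and posit Assumption~\ref{as:par}. Let $U_k$ be the utility of agent $k$ when all agents use gradient-based pacing. For every agent $k$ and every strategy $\pi$,
\[ \E[\OPT_k^\pi]-\E[U_k]\le C\,\delta_kT_k,\qquad\text{where}\quad
\delta_k=\sigma_k^{1/3}\Big(q+\frac{1+\Lambda}{\sqrt N}\Big)^{1/3} \]
and $C$ depends only on $\omu$.
\end{theorem}

We may take $\pi$ to be gradient-based pacing itself. Also, a budget-feasible $\pi$ earns at most $\OPT^\pi_k$. This gives two consequences.

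\begin{corollary}
Under self-play, every agent $k$ has regret at most $C\delta_kT_k$. Moreover, no budget-feasible deviation raises her expected utility by more than $C\delta_kT_k$.
\end{corollary}

Since the algorithm is unchanged, the liquid welfare guarantee of \cite{GLLLS} holds at the same time.

Theorem~\ref{thm:main} is driven by an inequality about a single auction. For a profile $\mu$, let
\[ M_\mu=\max\Big\{r,\ \max_k\frac{v_k}{1+\mu_k}\Big\},\qquad S_\mu(x)=\E\big[(x-M_\mu)^+\big]. \]
Thus $S_\mu(x)$ is the expected surplus of a truthful newcomer with value $x$. The function $S_\mu$ determines the law of $M_\mu$.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $v_1,\dots,v_n\in[0,1]$ be independent, with $\Pr[v_k>0]\le q<1$ for all $k$. For all $\mu,\tilde\mu\in[0,\omu]^n$, with $\xi$ as in \eqref{eq:xi},
\[ \sum_k\xi_k\big(Z_k(\tilde\mu)-Z_k(\mu)\big)\ \ge\ \tfrac16\,\|S_{\tilde\mu}-S_\mu\|_\infty^3-2Lq . \]
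\end{theorem}

\subsection{Proof Sketch and Intuition}

Multiply each bid $b_k$ by $e^{\tau\xi_k}$, and follow $\sum_k\xi_kz_k$ as $\tau$ grows. When the winner changes, the payment passes to an agent with larger $\xi$, so the sum goes up. Between such changes, the sum moves at rate $\xi_i\xi_j\min(b_i,b_j)$, where $i$ and $j$ are the top two bidders. This price effect is negative if $\xi_i$ and $\xi_j$ have opposite signs, and it is what can destabilize pacing.

Now suppose that the auction has two participants, drawn independently from a population. The expected price effect is then
\[ \E\big[\xi_i\xi_j\min(b_i,b_j)\big]=\int_0^1\Big(\E\big[\xi_i\one\{b_i>s\}\big]\Big)^2ds\ \ge\ 0 . \]
A finite market lacks the diagonal terms of this square, because an agent never meets herself. Their total weight is $O(q)$.

For the dynamics, we compare self-play with the run in which agent $k$ deviates. The update rule forces the left side of Theorem~\ref{thm:mono} to be small for a typical pair of rounds, one from each run. So the two rounds offer nearly the same distribution of prices. Individual multipliers may keep moving, but each agent faces almost stationary prices which she cannot influence. Against such prices, pacing is nearly optimal.

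\begin{remark}
The logarithm is essential. Take two groups of $n/2$ agents, each participating independently with probability $1/n$, and no reserve. Within a group, all agents share one positive value and one multiplier. Let the bids satisfy $b_1=2b_2$. Locally, the two groups spend $c_1b_1+c_2b_2$ and $c_3b_2$, where $c_1,c_2,c_3$ have positive limits as $n\to\infty$. Monotonicity with respect to $\mu$ itself would require $(1+\mu_1)c_2^2\le8(1+\mu_2)c_1c_3$. This fails once $(1+\mu_1)/(1+\mu_2)$ is a large constant.
\end{remark}

\subsection{Proof Preliminaries}

In the \emph{free process}, each pacing agent bids $v_{j,t}/(1+\mu_{j,t})$ regardless of her remaining budget. A deviating agent, if there is one, keeps her strategy, extended arbitrarily to new histories. The next two lemmas hold under Assumption~\ref{as:par}, with or without a deviator. They use only that payments lie between zero and the bid, and are proved in Appendix~\ref{app}.

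\begin{lemma}\label{lem:free}
With probability at least $1-e/(nT)$, the actual and free processes agree in all rounds $t\le(1-\omu^2/\sqrt N)\,T$.
\end{lemma}

Once the processes diverge, a round changes $U_k$ or $\OPT_k^\pi$ by at most $\one\{v_{k,t}>0\}$. Hence passing to the free process changes their expectations by $O(T_k/\sqrt N)$.

\begin{lemma}\label{lem:descent}
Let $j$ be a pacing agent in the free process. For every nondecreasing $1$-Lipschitz function $\phi$ and every $m\in[0,\omu]$,
\[ \E\sum_t\big(\phi(\mu_{j,t})-\phi(m)\big)(\rho_j-z_{j,t})\le\omu^2\sqrt{T_j}. \]
\end{lemma}

So the usual guarantee of gradient descent survives a monotone change of scale. We will also use
\begin{equation}\label{eq:sumroot}
\sum_j\sqrt{T_j}\le\sum_j\frac{T_j}{\sqrt N}=\frac{\Lambda T}{\sqrt N}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mono}}

We may assume that $r>0$ and that no $v_k$ has an atom except at $0$. To see this, replace $r$ by $r+\eta$ and $v_k$ by $(1-\eta(k+Y_k))v_k$, with $Y_k$ independent and uniform on $[0,1]$. For each realization and all small $\eta$, the winner is unchanged under both profiles. So both sides of the inequality converge as $\eta\downarrow0$.

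Objects defined from $\mu$ carry a tilde when defined from $\tilde\mu$.

\xhdr{Step 1: Letting Each Agent Meet Herself.}
Let $F_k$ be the distribution function of $v_k$. It is continuous and at least $1-q$ on $[0,\infty)$. Define a finite measure $\nu$ on pairs $(k,v)\in[n]\times(0,1]$ by $\nu(\{k\}\times dv)=dF_k(v)/F_k(v)$. It does not depend on the multipliers. Regard $b=v/(1+\mu_k)$ and $\xi=\xi_k$ as functions of the pair. For $x\ge0$, put
\begin{equation}\label{eq:G}
G(x):=\Pr\big[\max_kb_k\le x\big]=\prod_kF_k\big((1+\mu_k)x\big)=\exp\big(-\nu\{b>x\}\big).
\end{equation}
Further, put
\[ H(x)=\E\big[M_\mu\,\one\{\max_kb_k\le x\}\big],\qquad
\overline Z_k(\mu)=\int_{\{k\}\times(0,1]}\one\{b>r\}\,H(b)\,d\nu . \]
Consider a pair $(k,v)$ with $b>r$. The expected payment of $k$ at value $v$ is $\E[d_k\one\{d_k\le b\}]$. On the other hand,
\[ H(b)/F_k(v)=\E\big[\max(d_k,b_k)\,\one\{d_k\le b\}\ \big|\ v_k\le v\big]. \]
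The price $d_k$ is independent of $v_k$, and $\Pr[v_k>0\mid v_k\le v]\le q$. So the two quantities differ by at most $q\Pr[d_k\le b]$. Integrating against $dF_k$ gives $|\overline Z_k-Z_k|\le q\Pr[k\text{ wins}]$. Therefore $\sum_k|\overline Z_k-Z_k|\le q$ at each of the two profiles, and it remains to prove
\begin{equation}\label{eq:goal}
D:=\int\xi\,\Big(\one\{\tilde b>r\}\tilde H(\tilde b)-\one\{b>r\}H(b)\Big)d\nu\ \ge\ \tfrac16\|S_{\tilde\mu}-S_\mu\|_\infty^3 .
\end{equation}

\xhdr{Step 2: Passing to Quantiles.}
Let $\beta:(0,1]\to[r,1]$ be the quantile function of $M_\mu$, and let $I(s)=\int_0^s\beta$. Put $u=G(b)$ and $u_0=\prod_kF_k(0)>0$. By \eqref{eq:G} and the continuity of $G$, we have $\nu\{u>s\}=-\ln s$ for $s\in[u_0,1]$. Thus $u$ and $\tilde u$ have the \emph{same} distribution under $\nu$, namely $ds/s$ on $(u_0,1]$. Moreover, $\nu$-almost everywhere,
\[ \beta(u)=\max(b,r)\qquad\text{and}\qquad H(b)=I(u). \]
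We claim that the integrand in \eqref{eq:goal} is at least
\begin{equation}\label{eq:product}
\big(\ln\tilde\beta(\tilde u)-\ln\beta(u)\big)\big(\tilde I(\tilde u)-I(u)\big).
\end{equation}
If both bids exceed $r$, the two expressions are equal. If neither does, both vanish. If $\tilde b>r\ge b$, the integrand is $\ln(\tilde b/b)\tilde I(\tilde u)$, which is at least $\ln(\tilde b/r)(\tilde I(\tilde u)-I(u))$. The last case is symmetric.

\xhdr{Step 3: Rearrangement.}
We use the rearrangement inequality \cite{HLP}: if $u$ and $\tilde u$ have the same distribution under a finite measure $\nu$, and $f,g$ are bounded and nondecreasing, then $\int f(u)g(\tilde u)\,d\nu\le\int f(u)g(u)\,d\nu$.

Expand \eqref{eq:product} into four terms. The two terms with a plus sign each depend on only one of $u,\tilde u$. The two terms with a minus sign have the form $f(u)g(\tilde u)$ with $f,g$ bounded and nondecreasing. So replacing $\tilde u$ by $u$ can only decrease the integral. With $A=\tilde I-I$, we get
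\[ D\ge\int_0^1\big(\ln\tilde\beta(s)-\ln\beta(s)\big)A(s)\,\frac{ds}{s}. \]
We extended the range to $0$ using that $\beta=\tilde\beta=r$, and hence $A=0$, on $(0,u_0]$.

\xhdr{Step 4: Integration by Parts.}
Almost everywhere, $A'=\tilde\beta-\beta$ and $\ln\tilde\beta-\ln\beta=A'h$, where
\[ h(s)=\int_0^1\frac{d\tau}{(1-\tau)\beta(s)+\tau\tilde\beta(s)} \]
is nonincreasing and lies in $[1,1/r]$. For every $y$ we have $\int_0^yAA'=A(y)^2/2\ge0$. A nonnegative nonincreasing function $w$ is a mixture of indicators of initial intervals, so $\int_0^1AA'w\ge0$. Taking $w(s)=(h(s)-1)/s$ yields
\[ D\ge\int_0^1\frac{AA'}{s}\,ds=\frac{A(1)^2}{2}+\int_0^1\frac{A^2}{2s^2}\,ds\ge\frac12\int_0^1A^2ds\ge\frac16\|A\|_\infty^3 . \]
The last step holds because $A$ is $1$-Lipschitz and $A(0)=0$. Finally,
\[ S_\mu(x)=\int_0^1(x-\beta(s))^+ds=\max_{s\in[0,1]}\big(xs-I(s)\big), \]
so $\|S_{\tilde\mu}-S_\mu\|_\infty\le\|A\|_\infty$. This proves \eqref{eq:goal}. \qed

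\subsection{Proof of Theorem~\ref{thm:main}}

Since $\E[\OPT_k^\pi]\le T_k$, we may assume $q<1$. By Lemma~\ref{lem:free} we may work with free processes, at a cost of $O(T_k/\sqrt N)=O(\delta_kT_k)$.

Take two independent runs. The first is self-play, and in the second agent $k$ uses $\pi$. Pick a uniformly random round in each run, independently. Let $\mu,z$ be the multipliers and payments in the chosen round of the first run, and $\tilde\mu,\tilde z$ those in the second. For $j\ne k$, define $\xi_j$ by \eqref{eq:xi}.

\xhdr{Step 1: The Two Runs Have Similar Prices.}
Fix $j\ne k$, and apply Lemma~\ref{lem:descent} with $\phi(x)=\ln(1+x)$. We use $m=\tilde\mu_j$ in the first run and $m=\mu_j$ in the second, which is allowed because the runs are independent. This bounds each of $\E[\xi_j(\rho_j-z_j)]$ and $\E[-\xi_j(\rho_j-\tilde z_j)]$ by $\omu^2\sqrt{T_j}/T$. The budgets cancel when we add the two bounds. By \eqref{eq:sumroot},
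\begin{equation}\label{eq:tworuns}
\E\sum_{j\ne k}\xi_j(\tilde z_j-z_j)\le\frac{2\omu^2\Lambda}{\sqrt N}.
\end{equation}
Now delete the bid of agent $k$ from the two chosen auctions. In each auction this matters only if $k$ participates, and then it changes the payment of at most one other agent, by at most $1$. So the left side of \eqref{eq:tworuns} changes by at most $2Lq_k\le 2Lq$.

Let $Z_j^\theta$ and $S^\theta_\mu$ denote spend and surplus in the market without $k$, given the type $\theta$. The values in the chosen rounds are independent of $(\mu,\tilde\mu)$. Hence, after the deletion, the left side of \eqref{eq:tworuns} equals $\E\sum_{j\ne k}\xi_j(Z_j^\theta(\tilde\mu)-Z_j^\theta(\mu))$ for an independent type $\theta$. Put $\Delta=\|S^\theta_{\tilde\mu}-S^\theta_\mu\|_\infty$. Theorem~\ref{thm:mono}, applied for each $(\theta,\mu,\tilde\mu)$, gives
\begin{equation}\label{eq:Delta}
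\E[\Delta^3]\le24Lq+\frac{12\,\omu^2\Lambda}{\sqrt N}.
\end{equation}

\xhdr{Step 2: From Prices to Regret.}
Draw $v_k$ given $\theta$, independently of both runs, and let $b=v_k/(1+\mu_k)$. In any round, the value of $k$ and the price she faces are independent given the type and the past. Apply \eqref{eq:dual} to the second run with $m=\mu_k$, and apply \eqref{eq:util} to the first run:
\begin{align*}
\E[\OPT_k^\pi]&\le T\cdot\E\big[\mu_k\rho_k+(1+\mu_k)S^\theta_{\tilde\mu}(b)\big],\\
\E[U_k]&=T\cdot\E\big[\mu_kz_k+(1+\mu_k)S^\theta_{\mu}(b)\big].
\end{align*}
Lemma~\ref{lem:descent} with $\phi(x)=x$ and $m=0$ gives $T\,\E[\mu_k(\rho_k-z_k)]\le\omu^2\sqrt{T_k}$. Both surplus terms vanish when $v_k=0$. Therefore
\[ \E[\OPT_k^\pi]-\E[U_k]\le\omu^2\sqrt{T_k}+(1+\omu)\,T\,\E[q_k(\theta)\Delta]. \]
By H\"older's inequality,
\[ \E[q_k(\theta)\Delta]\le q_k^{2/3}\,\E[q_k(\theta)\Delta^3]^{1/3}\le q_k\big(\sigma_k\E[\Delta^3]\big)^{1/3}. \]
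The theorem follows from \eqref{eq:Delta} and $\sqrt{T_k}\le T_k/\sqrt N\le\delta_kT_k$. \qed

\subsection{Uniqueness of the Mean-Field Equilibrium}

The limit $q\to0$ is the Poisson mean-field model of \cite{BBW}. There are finitely many advertiser types $i$. An auction draws an independent Poisson$(\Lambda_i)$ number of advertisers of each type, with independent values from an atomless distribution $F_i$ on $(0,1]$. All advertisers of type $i$ use the multiplier $\mu_i\ge0$. Let $Z_i(\mu)$ be their total expected payment per auction, and $\rho_i>0$ their total budget per auction. An \emph{equilibrium} is a profile $\mu$ with
\begin{equation}\label{eq:eq}
Z_i(\mu)\le\rho_i\ \text{ for all $i$, with equality whenever }\mu_i>0 .
\end{equation}
Existence is shown in \cite{BBW}.

\begin{theorem}\label{thm:unique}
For any number of advertiser types, any atomless value distributions, any budgets and any reserve, there is at most one equilibrium.
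\end{theorem}

\begin{proof}
Let $\mu$ and $\tilde\mu$ be equilibria, and let $\omu$ bound their entries. Replace each type $i$ by $\ell$ agents who participate with probability $\Lambda_i/\ell$. As $\ell\to\infty$, the numbers of participants converge in total variation to the Poisson ones. So Theorem~\ref{thm:mono} gives
\[ \sum_i\xi_i\big(Z_i(\tilde\mu)-Z_i(\mu)\big)\ge\tfrac16\|S_{\tilde\mu}-S_\mu\|_\infty^3 . \]
By \eqref{eq:eq}, every term on the left is nonpositive. Hence $M_\mu$ and $M_{\tilde\mu}$ have the same law. In a Poisson market, the price $d$ faced by a participant has exactly this law and is independent of her value. Thus $Z_i=\Lambda_i\E[d\,\one\{b>d\}]$, where $b$ is her bid, with the same law of $d$ at both equilibria.

Suppose $\mu_i>\tilde\mu_i$. Then $Z_i(\mu)=\rho_i>0$. So, under $\mu$, the bid of type $i$ falls with positive probability in some interval $J\subset(r,1]$ whose endpoints have ratio less than $e^{\xi_i}$. The price may be set by a lone competitor of type $i$, so with positive probability $b,d\in J$ and $b<d$. On this event the bid $e^{\xi_i}b$ wins and the bid $b$ loses. Hence $Z_i(\tilde\mu)>Z_i(\mu)=\rho_i$, a contradiction. By symmetry, $\mu=\tilde\mu$.
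\end{proof}

\section{Vanishing Regret in Finite Markets}\label{sec:smooth}

We now fix the market and let $T$ grow. In this section there is no reserve, and we allow GSP auctions with click rates $1=\gamma_1\ge\gamma_2\ge\dots\ge0$. The $\ell$-th highest positive bid receives allocation $\gamma_\ell$ and pays $\gamma_\ell$ times the next bid, or zero if there is none. The second-price auction is the case $\gamma_2=0$.

\subsection{Smoothness Assumptions and Main Guarantees}

\begin{assumption}\label{as:smooth}
There are constants $K\ge1$ and $a>0$ such that the following hold for every type $\theta$.
\begin{itemize}
\item[(i)] $1/K\le\sum_kq_k(\theta)\le K$.
\item[(ii)] Given $\theta$ and $v_k>0$, the value $v_k$ has a density that is at most $K$ everywhere and at least $1/K$ on $[a,\,2(1+\omu)a]$.
\end{itemize}
\end{assumption}

By (ii), a participant's bid has density at least $1/K$ on $[a,2a]$, for every multiplier in $[0,\omu]$.

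A \emph{pacing equilibrium} is a profile that satisfies \eqref{eq:eq} for every agent. Since GSP is not truthful, we evaluate it by the \emph{pacing regret} of \cite{GLLLS}. In each round, the benchmark uses the \emph{perfect multiplier}: the one whose expected spend against that round's competition is $\rho_k$, or $0$ if even that multiplier spends less. The objective may be value, utility, or any convex combination.

\begin{theorem}\label{thm:smooth}
Posit Assumptions~\ref{as:par} and~\ref{as:smooth}, and let all agents use gradient-based pacing. There are $q_0>0$ and $C$, depending only on $(K,a,\omu)$, such that the following hold when $q\le q_0$.
\begin{itemize}
\item[(a)] There is a unique pacing equilibrium $\mu^*$, and $\frac1T\sum_t\E\sum_kq_k(\mu_{k,t}-\mu_k^*)^2\le C/\sqrt N$.
\item[(b)] In a second-price auction, the regrets of all agents sum to at most $CT/\sqrt N$.
\item[(c)] In any GSP auction, the positive parts of their pacing regrets sum to at most $CT/N^{1/4}$.
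\end{itemize}
\end{theorem}

In a fixed market, (b) is $O(\sqrt T)$ and (c) is $O(T^{3/4})$. These are the rates known for a single agent facing stationary competition \cite{BG,GLLLS}. Below, all constants depend only on $(K,a,\omu)$.

\subsection{Strong Monotonicity}

Write $\|\xi\|^2=\sum_kq_k\xi_k^2$.

\begin{lemma}\label{lem:strong}
There are $q_0,c>0$ such that, if $q\le q_0$, then for all $\mu,\tilde\mu\in[0,\omu]^n$,
\[ \sum_k\xi_k\big(Z_k(\tilde\mu)-Z_k(\mu)\big)\ge c\,\|\xi\|^2 . \]
\end{lemma}

\begin{proof}
Both sides are averages over $\theta$. So we fix $\theta$, and write $q_k$ for $q_k(\theta)$ and $\Lambda\in[1/K,K]$ for their sum. Assume $q\le1/2$, so that $\prod_k(1-q_k)\ge e^{-2K}$. Put
\[ \bar\xi=\frac1\Lambda\sum_kq_k\xi_k,\qquad Q=\sum_kq_k(\xi_k-\bar\xi)^2,\qquad\text{so that}\quad\|\xi\|^2=Q+\Lambda\bar\xi^2 . \]
For $\tau\in[0,1]$, let $b_k(\tau)=e^{\tau\xi_k}v_k/(1+\mu_k)$, and let $f(\tau)=\sum_k\xi_kz_k$ under these bids. We must bound $\E[f(1)-f(0)]$ from below. Almost surely, no two positive bids tie at $\tau\in\{0,1\}$ and no three ever tie. Then $f$ is smooth except at the finitely many times when one bid overtakes another.

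\xhdr{Step 1: Displacement Effects.}
The payment attached to each rank is continuous in $\tau$, and higher ranks pay weakly more. If $i$ overtakes $j$, then $\xi_i>\xi_j$ and the two agents exchange payments. So every jump of $f$ is nonnegative.

Fix $i,j$ with $\eta=\xi_i-\xi_j\in(0,2L]$. Consider the event that only $i$ and $j$ participate, $b_i(0)\in[a,3a/2]$, and $0<b_j(0)-b_i(0)<a\eta/(4L)$. It has probability $\Omega(q_iq_j\eta)$. On this event $i$ overtakes $j$, at a bid of at least $ae^{-L}$, and $f$ jumps by $\eta$ times that bid. Since $\sum_{i<j}q_iq_j(\xi_i-\xi_j)^2=\Lambda Q$, the jumps contribute at least $c_1Q$ in expectation, for a constant $c_1>0$.

\xhdr{Step 2: Price Effects.}
For a list $w$ of bids, let $J_\ell(w)$ be the set of numbers exceeded by exactly $\ell$ entries of $w$. Define, for $x,y\in[0,1]$,
\[ \kappa(x,y;w)=\sum_{\ell\ge0}\gamma_{\ell+1}\,\one\{x,y\in J_\ell(w)\}\min(x,y)\ \in[0,1]. \]
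Fix $\tau$. Each agent's payment is proportional to the next bid, so $f'(\tau)=\sum_{i<j}\xi_i\xi_j\,\kappa(b_i,b_j;b_{-ij})$.

Let $w$ and $\hat b$ be independent copies of the entire bid profile. The kernel vanishes unless $i$ and $j$ both participate, and zero entries of $w$ do not affect it. So replacing $b_{-ij}$ by $w$ changes its expectation by at most $2q\cdot q_iq_j$. Also, $\E[\kappa(b_i,\hat b_i;w)]\le q_i^2$. Since $(\sum_iq_i|\xi_i|)^2\le K\|\xi\|^2$, we obtain
\[ \E[f'(\tau)]\ge\Gamma-2Kq\|\xi\|^2,\qquad\text{where}\quad\Gamma=\frac12\sum_{i,j}\xi_i\xi_j\,\E[\kappa(b_i,\hat b_j;w)]. \]
Writing $\min(x,y)=\int_0^1\one\{x>s\}\one\{y>s\}\,ds$ exhibits $\Gamma$ as an average of squares:
\[ \Gamma=\frac12\,\E_w\sum_\ell\gamma_{\ell+1}\int_0^1\Big(\sum_i\xi_i\Pr\big[b_i\in J_\ell(w),\ b_i>s\mid w\big]\Big)^2ds\ \ge0 . \]
For a second lower bound, keep only $\ell=0$, $s\le a$, and the event $w=0$, which has probability at least $e^{-2K}$. For such $s$ we have $q_ia/K\le\Pr[b_i>s]\le q_i$. Using $(x+y)^2\ge x^2/2-y^2$ and Cauchy--Schwarz,
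\[ \Big(\sum_i\xi_i\Pr[b_i>s]\Big)^2\ge\frac12\Big(\frac{a\Lambda\bar\xi}{K}\Big)^2-\Lambda Q . \]
Hence $\Gamma\ge(c_2\Lambda\bar\xi^2-c_3Q)^+$ for constants $c_2,c_3>0$.

\xhdr{Step 3: Adding Up.}
There is a constant $c>0$ with $c_1Q+(c_2\Lambda\bar\xi^2-c_3Q)^+\ge2c\,(Q+\Lambda\bar\xi^2)$. So $\E[f(1)-f(0)]\ge(2c-2Kq)\|\xi\|^2$. Take $q_0=\min\{1/2,\,c/K\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

We first record a Lipschitz bound. Let $V_k(\mu)$ be the expected value won by $k$ in one round. Then
\begin{equation}\label{eq:lip}
|Z_k(\tilde\mu)-Z_k(\mu)|+|V_k(\tilde\mu)-V_k(\mu)|=O(R_k(\xi)),
\end{equation}
where
\[ R_k(\xi):=q_k|\xi_k|+\E_\theta\Big[q_k(\theta)\sum_jq_j(\theta)|\xi_j|\Big]. \]
Indeed, given participation, $\ln v_k$ has density at most $K$. So two participants $k$ and $j$ change order with probability at most $K|\xi_k-\xi_j|$. If $k$ changes order with nobody, then her allocation is the same, and her payment moves by at most the largest $|\xi_j|$ among the other participants. This proves \eqref{eq:lip}. By Cauchy--Schwarz,
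\begin{equation}\label{eq:cs}
\sum_kR_k(\xi)=O(\|\xi\|),\qquad \sum_k|\xi_k|R_k(\xi)=O(\|\xi\|^2).
\end{equation}
By Lemma~\ref{lem:free} and $\Lambda\le K$, passing to the free process costs $O(1/\sqrt N)$ in (a), and $O(T/\sqrt N)$ in (b) and (c). Let $\mu$ be the profile in a uniformly random round of the free process.

\xhdr{Part (a).}
The continuous map $m\mapsto P_{[0,\omu]^n}(m+Z(m)-\rho)$ has a fixed point $\mu^*$. We have $Z_k(m)\le q_k/(1+m_k)<\rho_k$ whenever $m_k\ge\omu$. So $\mu^*$ is an equilibrium, and every equilibrium lies in $[0,\omu]^n$. For two equilibria, the left side of Lemma~\ref{lem:strong} is nonpositive, so they coincide.

From now on, define $\xi$ by \eqref{eq:xi} with $\tilde\mu=\mu^*$. Condition \eqref{eq:eq} gives $\xi_kZ_k(\mu^*)\le\xi_k\rho_k$. By Lemma~\ref{lem:strong}, Lemma~\ref{lem:descent} and \eqref{eq:sumroot},
\begin{equation}\label{eq:conv}
c\,\E\|\xi\|^2\le\E\sum_k\xi_k\big(\rho_k-Z_k(\mu)\big)\le\frac{\omu^2K}{\sqrt N}.
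\end{equation}
Since $|\mu_k-\mu_k^*|\le(1+\omu)|\xi_k|$, part (a) follows.

\xhdr{Part (b).}
Put $g=v_k-(1+\mu_k^*)d_k$, so that the utility in the round is $gx_k+\mu_k^*z_k$. The gap $g^+-gx_k$ is nonzero only if $v_k$ is positive and lies between $(1+\mu_k)d_k$ and $(1+\mu_k^*)d_k$. Given $\mu$, this has probability at most $Kq_k|\mu_k-\mu_k^*|$, and the gap is then at most $|\mu_k-\mu_k^*|$. So \eqref{eq:dual} with $m=\mu_k^*$ gives
\[ \tfrac1T\,\E[\OPT_k-U_k]\le Kq_k\,\E[(\mu_k-\mu_k^*)^2]+\E\big[\mu_k^*(\rho_k-Z_k(\mu))\big]. \]
The last term vanishes if $\mu_k^*=0$. Otherwise $\rho_k=Z_k(\mu^*)$, and the term equals
\[ \E\big[\mu_k(\rho_k-Z_k(\mu))\big]+\E\big[(\mu_k^*-\mu_k)(Z_k(\mu^*)-Z_k(\mu))\big]
\le\frac{\omu^2\sqrt{T_k}}{T}+O\big(\E[|\xi_k|R_k(\xi)]\big), \]
by Lemma~\ref{lem:descent} and \eqref{eq:lip}. Sum over $k$, and apply \eqref{eq:sumroot}, \eqref{eq:cs} and \eqref{eq:conv}.

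\xhdr{Part (c).}
Let $\hat\mu_k$ be the perfect multiplier against $\mu_{-k}$, and let $\zeta=\ln(1+\mu_k^*)-\ln(1+\hat\mu_k)$. The definitions of $\hat\mu_k$ and $\mu^*$ give $\zeta Z_k(\hat\mu_k,\mu_{-k})\le\zeta Z_k(\mu^*)$. Apply Lemma~\ref{lem:strong} to two profiles that differ only in coordinate $k$:
\[ c\,q_k\zeta^2\le\zeta\big(Z_k(\hat\mu_k,\mu_{-k})-Z_k(\mu_k^*,\mu_{-k})\big)\le\zeta\big(Z_k(\mu^*)-Z_k(\mu_k^*,\mu_{-k})\big). \]
By \eqref{eq:lip}, $q_k|\zeta|=O(R_k(\xi))$. By \eqref{eq:lip} again, replacing $\mu_k$ by $\hat\mu_k$ changes the expected objective of $k$ by $O(q_k|\xi_k|+q_k|\zeta|)=O(R_k(\xi))$. Summing over agents and rounds gives $O(T\,\E\|\xi\|)$, which is $O(T/N^{1/4})$ by \eqref{eq:conv}. \qed

\section{Aggregate and Individual Guarantees for Arbitrary Markets}\label{sec:general}

We return to second-price auctions, without a reserve, and drop Assumptions~\ref{as:par} and~\ref{as:smooth}. The values within a round may be arbitrarily correlated.

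\emph{Geometric-mean pacing} is defined as follows. Let $p$ be the smallest even integer with $p\ge T^{1/6}$, and let $\eps=p^{-4}$. Agent $k$ starts from $\lambda_{k,1}=0$ and bids $b_{k,t}=\min\{e^{-\lambda_{k,t}}v_{k,t},\,B_{k,t}\}$. She then charges herself the geometric mean of her bid and her payment:
\begin{equation}\label{eq:geo}
\hat z_{k,t}=\sqrt{b_{k,t}\,z_{k,t}},\qquad
\lambda_{k,t+1}=\Big(\lambda_{k,t}+\eps\big(\hat z_{k,t}-\rho_k-\lambda_{k,t}/p\big)\Big)^+ .
\end{equation}
She uses only her own feedback. The \emph{liquid welfare} of a sequence $y$ of fractional allocations is $W(y)=\sum_k\min\{B_k,\sum_ty_{k,t}v_{k,t}\}$. Let $\rho=\min_k\rho_k$. The notation $\tilde O$ hides polylogarithmic factors in $T$ and $1/\rho$.

\begin{theorem}\label{thm:general}
Fix any distribution over value profiles, and let $T\ge\ln^6(2n)$. If all agents use geometric-mean pacing, then
\begin{align*}
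\E[U_k]&\ge\tfrac45\,\E[\OPT_k]-\tilde O\big(T^{5/6}/\rho\big)\qquad\text{for every agent }k,\\
\E[W(x)]&\ge\tfrac12\,\E\big[\max_yW(y)\big]-\tilde O\big((n+1/\rho)\,T^{5/6}\big).
\end{align*}
\end{theorem}

The charge responds to an agent's own bid at least as strongly as to her rivals' bids. This stabilizes the dynamics. The cost is that some budget stays unspent, and the inequality $\sqrt{bz}-z\le b/4$ limits the resulting loss.

\subsection{Proof of Theorem~\ref{thm:general}}

We again analyze the free process, in which bids ignore the remaining budget. If $\lambda_{k,t}\ge\ln(1/\rho_k)$, then $\hat z_{k,t}\le\rho_k$ and the multiplier does not increase. So all multipliers stay in $[0,\olam]$, where $\olam=1+\ln(1/\rho)$. We may assume $p\ge\olam$, since otherwise $T\le\olam\,T^{5/6}$ and the theorem is trivial. Summing \eqref{eq:geo} gives
\[ \sum_{s\le t}z_{k,s}\le\sum_{s\le t}\hat z_{k,s}\le\rho_kt+\olam/\eps+\olam T/p . \]
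Thus all remaining budgets are at least $1$, and the free and actual processes agree, until the last $T_1=\tilde O(T^{5/6}/\rho)$ rounds.

\xhdr{Step 1: One Auction.}
Fix a value profile and two multiplier profiles $\lambda,\tilde\lambda\ge0$, and put $\xi=\lambda-\tilde\lambda$. We claim that
\begin{equation}\label{eq:one}
\sum_k\xi_k^{p-1}\big(\hat z_k(\lambda)-\hat z_k(\tilde\lambda)\big)\le\frac{\|\xi\|_\infty^p}{2p}.
\end{equation}
We may assume that at least two values are positive, since otherwise all charges vanish. Multiply the bids under $\lambda$ by $e^{\tau\xi_k}$, for $\tau\in[0,1]$. Let $i$ and $j$ be the winner and runner-up at time $\tau$, and let $f(\tau)=\xi_i^{p-1}\sqrt{b_ib_j}$. The left side of \eqref{eq:one} is $f(0)-f(1)$. The square root is continuous in $\tau$, the winner's $\xi_i$ is nondecreasing in $\tau$, and $p-1$ is odd. So all jumps of $f$ are upward. Away from finitely many times,
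\[ f'=\tfrac12\,\xi_i^{p-1}(\xi_i+\xi_j)\sqrt{b_ib_j}\ \ge\ -\tfrac12|\xi_i|^{p-1}\big(\|\xi\|_\infty-|\xi_i|\big)\ \ge\ -\frac{\|\xi\|_\infty^p}{2p}, \]
because $s^{p-1}(1-s)\le1/p$ on $[0,1]$. This proves \eqref{eq:one}.

\xhdr{Step 2: The Multipliers Settle.}
Run two independent copies of the free process from arbitrary points of $[0,\olam]^n$. Let $\xi$ be their current difference and $\xi^{\mathrm{next}}$ the difference one round later. Then $|\xi^{\mathrm{next}}_k|\le|\xi_k+\eps g_k|$, where $g_k$ is the difference of the two charges minus $\xi_k/p$. Note that $|g_k|\le2$. By Taylor's theorem,
\[ (\xi_k+\eps g_k)^p\le\xi_k^p+p\eps\,\xi_k^{p-1}g_k+2p^2\eps^2(|\xi_k|+2\eps)^{p-2}. \]
With $s=\max\{|\xi_k|,4/p\}$ we have $(|\xi_k|+2\eps)^{p-2}\le2s^{p-2}\le p^2s^p/8$. So the last term is at most $\eps s^p/4$. The conditional mean of $g_k$ is the same as if the two copies saw the same values. Hence \eqref{eq:one} bounds the conditional mean of $\sum_k\xi_k^{p-1}g_k$ by $-\|\xi\|_p^p/(2p)$. Altogether,
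\[ \E\|\xi^{\mathrm{next}}\|_p^p\le\Big(1-\frac\eps4\Big)\E\|\xi\|_p^p+\frac\eps4\,n\Big(\frac4p\Big)^p . \]
After $t_0=\lceil4p^5\ln(p\olam)\rceil$ rounds we get $\E\|\xi\|_p^p\le2n(4/p)^p$. Since $p\ge\ln(2n)$, this implies $\E\|\xi\|_\infty\le4e/p$.

Let $\lambda^*$ be the mean of an independent copy that is run for $t_0$ rounds from $0$. For $t>t_0$, compare that copy with the $t_0$ rounds leading up to $\lambda_t$. Jensen's inequality gives $\E\|\lambda_t-\lambda^*\|_\infty\le4e/p$. Therefore
\[ \mathcal E:=\sum_{t\le T+1}\|\lambda_t-\lambda^*\|_\infty\qquad\text{satisfies}\qquad
\E[\mathcal E]\le t_0\olam+\frac{4e(T+1)}{p}=\tilde O(T^{5/6}). \]
Next, let $\hat Z_k=\sum_t\hat z_{k,t}$. Taking the positive part in \eqref{eq:geo} adds at most $\eps$, and only when $\lambda_{k,t+1}=0$. Summing the updates shows that $B_k-\hat Z_k$ is at most the number of such rounds. Each of them contributes at least $\lambda_k^*$ to $\mathcal E$, so
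\begin{equation}\label{eq:slack}
\lambda_k^*\,(B_k-\hat Z_k)^+\le\mathcal E .
\end{equation}

\xhdr{Step 3: Individual Utility.}
Put $\mu_{k,t}=e^{\lambda_{k,t}}-1$ and $m=e^{\lambda_k^*}-1$. The exponential is $(e/\rho)$-Lipschitz on $[0,\olam]$. Hence $\sum_t|\mu_{k,t}-m|\le(e/\rho)\mathcal E$, and \eqref{eq:slack} gives $mB_k\le m\hat Z_k+(e/\rho)\mathcal E$. By \eqref{eq:dual} and \eqref{eq:util},
\begin{align*}
\OPT_k&\le\sum_t\Big[\mu_{k,t}\hat z_{k,t}+\big(v_{k,t}-(1+\mu_{k,t})d_{k,t}\big)^+\Big]+\frac{3e}{\rho}\mathcal E\\
&=U_k+\sum_t\mu_{k,t}(\hat z_{k,t}-z_{k,t})+\frac{3e}{\rho}\mathcal E .
\end{align*}
Lost rounds add nothing to the last sum. In a round that $k$ wins, dropping subscripts,
\[ \mu\big(\sqrt{bz}-z\big)\le\frac{\mu b}{4}=\frac{v-b}{4}\le\frac{v-z}{4}. \]
Thus $\OPT_k\le\frac54U_k+(3e/\rho)\mathcal E$. Returning to the actual process costs $O(T_1)$.

\xhdr{Step 4: Liquid Welfare.}
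Fix the realized values and any allocation sequence $y$. Let $X_k=\sum_tx_{k,t}v_{k,t}$, so that $X_k\ge\hat Z_k$. Let $Y_k=\sum_t(1-x_{k,t})y_{k,t}v_{k,t}$. The liquid value of $k$ under $y$ exceeds that under $x$ by at most
\[ \min\{(B_k-X_k)^+,Y_k\}\le(1-e^{-\lambda_k^*})(B_k-\hat Z_k)^++e^{-\lambda_k^*}Y_k\le\mathcal E+e^{-\lambda_k^*}Y_k, \]
using \eqref{eq:slack}. Every losing bid is at most the winner's payment, so $\sum_ke^{-\lambda_k^*}Y_k\le\sum_{k,t}z_{k,t}+\mathcal E$. Hence
\[ W(y)\le W(x)+\sum_{k,t}z_{k,t}+(n+1)\mathcal E . \]
Returning to the actual process changes each of the first two terms on the right by at most $T_1$. In the actual process no agent pays more than her budget or her value, so revenue is at most $W(x)$. This completes the proof. \qed

\section{Conclusions and Open Questions}

The hardness of no-regret pacing does not extend to large markets. When each auction samples its participants independently from a large population, spend is nearly monotone in log multipliers. The standard algorithm then has low regret for everyone and is approximately a best response to itself. In all other markets, a constant fraction of each agent's optimum can still be guaranteed. Three questions remain.

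\xhdr{(1)} Without densities, our bound on regret per auction stops improving at $q^{1/3}$. What is the true dependence on $q$? What is the weakest regularity condition that removes it?

\xhdr{(2)} We do not know whether $4/5$ is the best ratio achievable by efficient dynamics in arbitrary markets. Also, geometric-mean pacing underspends even against stationary competition. Does unmodified gradient-based pacing guarantee a constant ratio under self-play?

\xhdr{(3)} Our argument uses that an agent's spending target is fixed. Under a return-on-investment constraint, the target moves with the value she wins. Is there an analogue of Theorem~\ref{thm:mono} for such agents?

\appendix
\section{Omitted Proofs from Section~\ref{sec:large}}\label{app}

Both proofs concern one pacing agent $j$ in the free process. We drop her index from $\mu$, $z$, $\rho$ and $\eps$. Assumption~\ref{as:par} gives $N\ge1$, so $\eps\le1$. It also gives $\rho\ge4q_j/\omu$.

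\subsection{Proof of Lemma~\ref{lem:free}}

Say that the agent \emph{overflows} in round $t$ if $\mu_t+\eps(z_t-\rho)>\omu$. Consider her first overflow, in round $t$. Then $\mu_t\ge\omu/2$. Let $s$ be the earliest round such that $\mu_s,\dots,\mu_t$ are all at least $\omu/2$. We have $\mu_s\le\omu/2+\eps$, and no projection occurs in rounds $s,\dots,t-1$. Hence
\[ \sum_{i=s}^t(z_i-\rho)\,\one\{\mu_i\ge\omu/2\}>\frac{\omu}{2\eps}-1\ge2\sqrt N-1 . \]
When $\mu_i\ge\omu/2$, the conditional mean of $z_i$ is at most $2q_j/\omu\le\rho/2$. Also $e^z\le1+2z$ on $[0,1]$. So, for each fixed $s$, the exponential of the displayed sum is a supermartingale in $t$ that starts at $1$. Apply the maximal inequality, and take a union bound over $s$ and over the agents. The probability that any pacing agent overflows is at most $nTe^{1-2\sqrt N}\le e/(nT)$.

Without overflow, $\sum_{i\le t}z_i\le\rho t+\omu/\eps$ for all $t$. For $t\le(1-\omu^2/\sqrt N)T$, the remaining budget is then at least
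\[ \rho(T-t)-\omu\sqrt{T_j}\ \ge\ \frac{4\omu T_j}{\sqrt N}-\omu\sqrt{T_j}\ \ge\ 1 . \]
So no pacing agent's bid is truncated in these rounds, and the two processes agree. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

Let $g_t=\rho-z_t\in[-1,1]$ and $\Psi(x)=\int_m^x(\phi(s)-\phi(m))\,ds$. On $[0,\omu]$, the function $\Psi$ is convex and takes values in $[0,\omu^2/2]$.

The quantity $\mu_t-\eps g_t-\mu_{t+1}$ is negative only if $\mu_{t+1}=0$, where $\Psi'\le0$. It is positive only if $\mu_{t+1}=\omu$, where $\Psi'\ge0$. Together with convexity, this gives
\[ \eps g_t\Psi'(\mu_{t+1})\le\Psi'(\mu_{t+1})(\mu_t-\mu_{t+1})\le\Psi(\mu_t)-\Psi(\mu_{t+1}). \]
Since $\Psi'$ is $1$-Lipschitz,
\[ \sum_tg_t\Psi'(\mu_t)\le\frac{\omu^2}{2\eps}+\sum_t|\mu_{t+1}-\mu_t| . \]
The multiplier starts at $0$ and stays nonnegative. So its total decrease is at most its total increase, which is at most $\eps\sum_tz_t$. Finally, $\E\sum_tz_t\le T_j$. The expectation of the right side is therefore at most $(\omu^2/2+2)\sqrt{T_j}\le\omu^2\sqrt{T_j}$. \qed

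\end{document}
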